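# The optimal radius for cloaking by complementary media

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-M. Nguyen and L. H. Nguyen proved that a complementary-media device cloaks a Lipschitz object in the layer $r_2<|x|<\gamma r_2$ if $\gamma$ is close enough to 1, depending on the ellipticity and Lipschitz constants of the object. We determine the optimal threshold for isotropic objects in every dimension and for all objects in the plane. For isotropic objects it is $\gamma=\sqrt{r_3/r_2}$, at every frequency and contrast, and we find the optimal rate of convergence. In the plane no regularity is needed, and the threshold is governed by a harmonic measure. Finally, in every dimension, a sign condition at the outer edge of the object removes the size restriction altogether.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $k\ge0$ and $0<r_2<r_3$. Put
$$r_1=r_2^2/r_3,\quad r_*=\sqrt{r_2r_3},\quad m=r_3^2/r_2^2,\quad T=\log(r_3/r_2),\quad S=B_{r_3}\setminus\overline B_{r_2},\quad \Gamma_j=\partial B_{r_j}.$$
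Let $\Omega\supset\overline B_{r_3}$ be a smooth bounded domain for which $k^2$ is not a Dirichlet eigenvalue of $-\Delta$.

An *object* is a pair $(a,\sigma)$ of real bounded measurable coefficients on $S$, with $a$ symmetric and $\Lambda^{-1}I\le a\le\Lambda I$. Its *support* $K\subset\overline S$ is the essential support of $(a-I,\sigma-1)$.

Let $F(x)=r_2^2x/|x|^2$, so that $F=F^{-1}$. Write $F_*a=(DF\,a\,DF^{\top}/|\det DF|)\circ F^{-1}$ and $F_*\sigma=(\sigma/|\det DF|)\circ F^{-1}$. The device of [NN] is
$$(A,\Sigma)=\begin{cases}(I,1)&\text{in }\Omega\setminus B_{r_3},\\ (a,\sigma)&\text{in }S,\\ (F_*a,F_*\sigma)&\text{in }B_{r_2}\setminus B_{r_1},\\ (m^{d-2}I,m^d)&\text{in }B_{r_1},\end{cases}\qquad s_\delta=\begin{cases}-1+i\delta&\text{in }B_{r_2}\setminus B_{r_1},\\1&\text{elsewhere.}\end{cases}$$
For $0<\delta\le1$ and $f\in L^2(\Omega)$ vanishing in $B_{r_3}$, let $u_\delta,u\in H^1_0(\Omega)$ solve
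$$\operatorname{div}(s_\delta A\nabla u_\delta)+k^2s_0\Sigma u_\delta=f,\qquad \Delta u+k^2u=f.\tag{1.1}$$
The object is *cloaked* if
$$\mathcal E(\delta):=\sup_{\|f\|_{L^2}=1}\|u_\delta-u\|_{H^1(\Omega\setminus B_{r_3})}\to0\quad\text{as }\delta\to0.$$
Constants $C$ may depend on the object, $k$ and the geometry, but not on $\delta$ or $f$.

*Piecewise* regular means regular up to the boundary on each component of the complement of finitely many disjoint smooth closed hypersurfaces. Put $L=\operatorname{div}(A\nabla\,\cdot)+k^2\Sigma$. We always assume that $d=2$ or that $a$ is piecewise Lipschitz. Then $L$ has unique continuation from open sets. For $d=2$ see [Al]. Otherwise, apply the classical theorem for Lipschitz coefficients on one piece after another.

### 1.2. Previous results

The method was proposed by Lai, Chen, Zhang and Chan [LCZC], and justified for $k=0$ by Nguyen [N1]. The main theorem of [NN] is the following.

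> Let $d=2,3$, $r_3=2r_2$, and let $a$ be Lipschitz. There is $\gamma_0>1$, depending on $\Lambda$ and the Lipschitz constant of $a$, such that $u_\delta\rightharpoonup u$ in $H^1(\Omega\setminus B_{r_3})$ if $K\subset\overline B_{\gamma r_2}$ with $\gamma<\gamma_0$.

Nguyen later obtained strong convergence with power rates, for acoustic waves [N6] and for Maxwell's equations [N5]. These results also need regular coefficients and a non-explicit size condition that depends on their derivatives.

In the other direction, [N4, Proposition 3] shows that a small object touching $\Gamma_3$ need not be cloaked. The papers [N4, N7] also cloak objects of small size or small cross-section, using a different device that does not depend on the object. The radius $r_*$ is known as the critical radius for cloaking *sources* by anomalous localized resonance [MN]. To our knowledge, the size of the region cloaked by complementary media had not been determined.

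### 1.3. New results

For $r_2<\rho\le r_*$ put $\beta(\rho)=T^{-1}\log(r_2r_3/\rho^2)$.

**Theorem 1 (isotropic objects).** Let $d\ge2$. In (a) and (b), let $a=\lambda(x)I$ and $K\subset\overline B_\rho$.

**(a)** If $\lambda$ is Lipschitz and $\rho\le r_*$, the object is cloaked, and $\mathcal E(\delta)\le C\delta^{\beta(\rho)}$.

**(b)** If $\lambda$ is piecewise $C^2$, or if $d=2$ and $\lambda$ is merely measurable, then $\mathcal E(\delta)\le C_\beta\delta^\beta$ whenever $\rho<r_*$ and $0<\beta<\beta(\rho)$.

**(c)** The radius and the exponent are optimal, even among isotropic objects with $\sigma=1$ and $\lambda$ arbitrarily close to 1 in $C^\infty$. For every $\rho>r_*$, some such object supported in $B_\rho$ is not cloaked. For $\rho\le r_*$ and $\beta>\beta(\rho)$, some such object supported in $B_\rho$ has $\mathcal E(\delta)\ne O(\delta^\beta)$.

In the normalization of [NN], the optimal constant for isotropic objects is therefore $\gamma_0=\sqrt2$.

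For $d=2$, put $M=A/\sqrt{\det A}$ and define $\omega=\omega_a$ by
$$\operatorname{div}(M\nabla\omega)=0\ \text{ in }S,\qquad \omega=0\ \text{ on }\Gamma_2,\qquad\omega=1\ \text{ on }\Gamma_3.$$
For isotropic objects in any dimension, put $\omega(x)=T^{-1}\log(|x|/r_2)$. The two definitions agree when both apply.

**Theorem 2 (arbitrary planar objects).** Let $d=2$. No regularity or isotropy is assumed.

**(a)** If $\max_K\omega_a<1/2$, then $\mathcal E(\delta)\le C_\beta\delta^\beta$ for $0<\beta<1-2\max_K\omega_a$.

**(b)** For $\Lambda>1$, let $\gamma_*(\Lambda)$ be the supremum of those $\gamma$ for which every object with ellipticity constant $\Lambda$ and $K\subset\overline B_{\gamma r_2}$ is cloaked. Then $\gamma_*(\Lambda)$ equals the supremum of those $\gamma$ for which every such object has $\omega_a<1/2$ on $\overline S\cap\overline B_{\gamma r_2}$. In particular it is independent of $k$ and $\Omega$. Moreover, with $c(T)>0$,
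$$\frac{c(T)}{\Lambda}\le\log\gamma_*(\Lambda)\le\frac{T}{1+\Lambda},\qquad \lim_{\Lambda\downarrow1}\gamma_*(\Lambda)=\sqrt{r_3/r_2}.$$

The uncloaked objects in Theorems 1 and 2 are smooth. For them, and a fixed $f$, the field $u_\delta$ converges outside $B_{r_3}$ to a limit different from $u$. So even the weak conclusion of [NN] fails beyond these thresholds.

**Theorem 3 (objects of any size).** Let $d\ge2$ and $K\subset\overline B_\rho$, where $r_2<\rho\le r_3$ is arbitrary. The object may be anisotropic. Suppose that on some collar $\rho_0<|x|<\rho$, with $\rho_0>r_2$, and for one choice of sign,
$$\pm(a(x)-I)\ge\mu(|x|)I,\qquad k^2|\sigma(x)-1|\le\eta(|x|),\qquad \int_{\rho_0}^\rho\eta(r)\int_{\rho_0}^r\frac{dt}{\mu(t)}\,dr<\infty.\tag{1.2}$$
Here $\mu$ is positive and continuous on $[\rho_0,\rho)$, and $\eta$ is bounded and measurable. Then the object is cloaked.

Condition (1.2) allows any $\sigma$ if $\mu(r)=c(\rho-r)^p$ with $0\le p<2$. It allows any $\mu$ if $\sigma=1$ on the collar. Hence every object with $K\subset B_{r_3}$ is cloaked once it is surrounded by a suitable smooth radial coating, which can be arbitrarily weak. The coating is mirrored in the shell like the rest of the object.

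For anisotropic objects in $d\ge3$ that do not satisfy (1.2), we do not determine the optimal radius. Remark 3.2 gives a partial improvement in that case.

## 2. Unfolding the problem

The reflections and the function $U$ below come from Nguyen's technique of removing the localized singularity [N1, N6]. The use of the imaginary part of the energy identity to improve rates is from [N6].

Write $\|z\|_D^2=\int_D(|z|^2+|\nabla z|^2)$. Put
$$u^0=u_\delta\ \text{ on }\Omega\setminus B_{r_2},\qquad u^1=u_\delta\circ F\ \text{ on }S,\qquad u^2=u_\delta(\cdot/m)\ \text{ on }B_{r_3}.$$
Let $V_j=\{z\in H^1(S):z=0\text{ on }\Gamma_j\}$, and define
$$w=u^0-u^1\in V_2,\qquad v=u^1-u^2\in V_3,\qquad U=\begin{cases}u^0&\text{in }\Omega\setminus B_{r_3},\\u^0-u^1+u^2&\text{in }S,\\u^2&\text{in }B_{r_2}.\end{cases}$$
Extend $w$ by zero into $B_{r_2}$, and $v$ by zero outside $B_{r_3}$. The map $u_\delta\mapsto(U,v,w)$ is an isomorphism from $H_0^1(\Omega)$ onto $H^1_0(\Omega)\times V_3\times V_2$. Its inverse is given by $u^0=U+v$, $u^1=U+v-w$, $u^2=U-w$.

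Introduce the Hermitian forms
$$b_0(z,\phi)=\int_\Omega\nabla z\cdot\nabla\bar\phi-k^2z\bar\phi,\qquad b(z,\phi)=\int_Sa\nabla z\cdot\nabla\bar\phi-k^2\sigma z\bar\phi,$$
$$q(z,\phi)=\int_K(a-I)\nabla z\cdot\nabla\bar\phi-k^2(\sigma-1)z\bar\phi,\qquad e(z,\phi)=\int_Sa\nabla z\cdot\nabla\bar\phi.$$
Change variables in the shell and the core. On $S$, the functions $u^0,u^1,u^2$ then enter the weak form of (1.1) through $b$, $-b+i\delta e$ and $b-q$, respectively. For a test function with components $(U',v',w')$, expanding gives
$$b_0(U,U')+q(w,U')+b(w,v')+b(v,w')+q(U-w,w')+i\delta e(u^1,U'+v'-w')=-\int f\overline{U'}.$$
Thus (1.1) is equivalent to the system
$$b_0(U-u,\phi)+q(w,\phi)=-i\delta e(u^1,\phi),\qquad\phi\in H_0^1(\Omega),\tag{2.1}$$
$$b(w,\phi)=-i\delta e(u^1,\phi),\qquad\phi\in V_3,\tag{2.2}$$
$$b(v,\phi)+q(U-w,\phi)=i\delta e(u^1,\phi),\qquad\phi\in V_2.\tag{2.3}$$
Put $N=\|u_\delta\|_\Omega$ and $E=\|u_\delta-u\|_{\Omega\setminus B_{r_3}}$.

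**Lemma 2.1.** Problem (1.1) is uniquely solvable. For $\|f\|_{L^2}=1$,
$$\delta N^2\le C\big(\|U-u\|_{L^2(\Omega\setminus B_{r_3})}+\delta\big),\tag{2.4}$$
$$E\le\|U-u\|_\Omega\le C(\|w\|_K+\delta N).\tag{2.5}$$
If $\|w\|_K\le C\delta^\theta N$ with $1/2\le\theta\le1$, then $\mathcal E(\delta)\le C\delta^{2\theta-1}$.

*Proof.* We first claim that every solution satisfies
$$N\le C(\|\nabla u^1\|_{L^2(S)}+\|f\|_{L^2}).\tag{2.6}$$
Otherwise there is a sequence of solutions with $N=1$, $\nabla u^1\to0$ and $f\to0$. Any weak limit satisfies (2.1)–(2.3) with $u=0$ and zero right sides. Then (2.2) and unique continuation give $w=0$. Next (2.1) gives $U=0$, and (2.3) and unique continuation give $v=0$. So $u_\delta\to0$ in $L^2$ along the sequence. Testing (1.1) with $u_\delta$ and taking real parts gives $N\to0$, a contradiction.

Since $\int f\bar u$ is real, the imaginary part of the same identity reads
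$$\delta e(u^1,u^1)=-\operatorname{Im}\int f\,\overline{(U-u)}.$$
With (2.6), this gives uniqueness and (2.4). The principal part of (1.1) is coercive after multiplication by a complex constant, so existence follows from the Fredholm alternative.

Estimate (2.5) follows from (2.1). Under the last hypothesis, $E\le C\delta^\theta N\le C\delta^{\theta-1/2}E^{1/2}+C\delta^\theta$, which gives the rate. ∎

From now on $\|f\|_{L^2}=1$.

## 3. Lipschitz isotropic objects

Bounded lower-order terms do not change Hadamard's exponent. We prove this by the logarithmic convexity method of Agmon and Nirenberg [AN].

**Lemma 3.1.** Let $h\in H^1(B_{r_3})\cap H^2_{\rm loc}(B_{r_3})$ satisfy $|\Delta h|\le C_0(|h|+|\nabla h|)$. For $r_2<\rho<r_3$ and $\theta=T^{-1}\log(r_3/\rho)$,
$$\|h\|_{B_\rho}\le C\|h\|_{B_{r_2}}^\theta\|h\|_{B_{r_3}}^{1-\theta}.$$

*Proof.* Use the variable $t=\log r$, and let $P=(1-\Delta_{\mathbb S^{d-1}})^{1/2}$. In $L^2(\mathbb S^{d-1})^2$, the vector $Z=(Ph,\partial_th)$ satisfies
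$$Z'=\mathcal AZ+G,\qquad\mathcal A=\begin{pmatrix}0&P\\P&0\end{pmatrix}=\mathcal A^*,\qquad\|G\|\le C\|Z\|.$$
Put $H=\|Z\|^2=\int_{\mathbb S^{d-1}}(|h|^2+r^2|\nabla h|^2)$. Where $H>0$, the function $n=\langle\mathcal AZ,Z\rangle/H$ is locally absolutely continuous, since $h\in H^2_{\rm loc}$. We have $|(\log H)'-2n|\le C$ and
$$n'=\frac2H\operatorname{Re}\big\langle(\mathcal A-n)Z,(\mathcal A-n)Z+G\big\rangle\ge-\frac{\|G\|^2}{2H}\ge-C.$$
So on intervals of length at most $T$, $\log H$ differs from a convex function of $t$ by a uniformly bounded amount. In particular $H$ has no zero unless it vanishes identically. Regarding $H$ as a function of $r$, we get
$$H(s\rho)\le CH(sr_2)^\theta H(sr_3)^{1-\theta},\qquad r_2/\rho<s<1.$$
Integrating in $s$ and using Hölder's inequality bounds $\|h\|_{B_\rho\setminus B_{r_2}}$ as required. The bound on $B_{r_2}$ is trivial. ∎

**Proof of Theorem 1(a).** In the shell, $A=(r_2/|x|)^{2(d-2)}\lambda(F(x))I$. Since $\lambda=1$ near $\Gamma_3$, the coefficient $A$ is scalar and Lipschitz throughout $B_{r_3}$.

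Let $y\in H^1(B_{r_3})$ solve the Robin problem
$$\int_{B_{r_3}}(A\nabla y\cdot\nabla\bar\phi-k^2\Sigma y\bar\phi)+i\int_{\Gamma_3}y\bar\phi=-i\delta e(u^1,\phi),\qquad\phi\in H^1(B_{r_3}).$$
A solution of the homogeneous problem has zero Cauchy data, so it vanishes. Hence $y$ exists and $\|y\|_{B_{r_3}}\le C\delta N$.

By (2.2), $h=w-y$ solves $Lh=0$ in $B_{r_3}$. Also $\|h\|_{B_{r_2}}\le C\delta N$ and $\|h\|_{B_{r_3}}\le CN$. Lemma 3.1 gives
$$\|w\|_{B_r}\le C_r\,\delta^{\log(r_3/r)/T}N,\qquad r_2<r<r_3.\tag{3.1}$$
With $r=\rho$, Lemma 2.1 yields $\mathcal E(\delta)\le C\delta^{\beta(\rho)}$.

It remains to prove convergence when $\rho=r_*$; compare the endpoint argument for superlenses in [N2]. Let $\delta\to0$, allowing $f$ to vary. We know that $E\le C$, so $N\le C\delta^{-1/2}$. By (3.1), $w$ is bounded in $H^1(B_{r_*})$ and tends to zero in $H^1(B_r)$ for every $r<r_*$. Thus $w\rightharpoonup0$ in $H^1(B_{r_*})$, and (2.1) gives $U-u\rightharpoonup0$ in $H^1(\Omega)$. By Rellich's theorem and (2.4), $\delta N^2\to0$. Finally $E\le C\delta^{1/2}N\to0$. ∎

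**Remark 3.2.** Let $a$ be Lipschitz and anisotropic, and put $\hat a=a/(\det a)^{1/d}$. Then $|\operatorname{div}(\hat a\nabla h)|\le C(|h|+|\nabla h|)$ in $S$. By [NN, Theorem 2], the Cauchy data of $h$ on $\Gamma_2,\partial B_\rho,\Gamma_3$ satisfy a three-spheres inequality with exponent $\theta=(\rho^{-p}-r_3^{-p})/(r_2^{-p}-r_3^{-p})$, where $p$ is independent of the lower-order terms. By the Robin problem on $B_\rho$, the Cauchy data on $\partial B_\rho$ control $\|h\|_{B_\rho}$. The proof above then gives cloaking when $\theta>1/2$. So in every dimension, $\gamma_0$ depends on the object only through $\hat a$.

## 4. A comparison principle for exponential growth

Fix a sequence $\delta_n\to0$ and put $\tau_n=\log(1/\delta_n)$. For sequences $z_n\in H^1_{\rm loc}$ and $g_n\in H^{-1}_{\rm loc}$, define
$$\Phi_z(x)=\inf_{r>0}\limsup_{n\to\infty}\frac{\log\|z_n\|_{B(x,r)}}{\tau_n},\qquad\Psi_g(x)=\inf_{r>0}\limsup_{n\to\infty}\frac{\log\|g_n\|_{H^{-1}(B(x,r))}}{\tau_n}.$$
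These functions are upper semicontinuous and may equal $-\infty$. If $\varphi$ is continuous and $\Phi_z+\varphi<0$ on a compact set $D$, a finite covering gives $c>0$ with
$$\|e^{\tau_n\varphi}(|z_n|+|\nabla z_n|)\|_{L^2(D)}\le e^{-c\tau_n}\quad\text{for large }n.\tag{4.1}$$
For solutions of a fixed homogeneous elliptic equation, $\Phi$ is unchanged if sup norms replace $H^1$ norms. This follows from local boundedness and Caccioppoli's inequality.

A *peak* is a local maximum with finite value. If $\Phi+\varphi$ has a strict peak at $y$, then any sufficiently small continuous perturbation has a peak near $y$. We call $\varphi$ *2-convex* at $y$ if $D^2\varphi(y)$ has positive trace on every 2-plane. All weights $\varphi$ in the next three lemmas are smooth.

**Lemma 4.1.** Let $\Phi$ be upper semicontinuous. Suppose that $\Phi+\varphi$ has a peak at $y$ and that $\varphi$ is 2-convex at $y$. Then there are $\tilde\varphi$ and $y'$, with $y'$ arbitrarily near $y$, that have the same two properties and satisfy $\nabla\tilde\varphi(y')\ne0$.

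*Proof.* We may assume $y=0$ and $\nabla\varphi(0)=0$. For small $\varepsilon>0$, the quadratic form $Q(x)=\frac12D^2\varphi(0)x\cdot x-\varepsilon|x|^2$ is nondegenerate and 2-convex, and $\Phi+Q$ has a strict peak at 0.

Choose a small $p$ with $Q(p)>0$, and put $\tilde\varphi=Q(\cdot-p)$. The maximum of $\Phi+\tilde\varphi$ over a fixed small closed ball is attained at an interior point $y'$. The value at $p$ is $\Phi(p)<\Phi(0)$, while the value at 0 is $\Phi(0)+Q(p)$. So $y'\ne p$, and hence $\nabla\tilde\varphi(y')\neq0$. ∎

We use Hörmander's Carleman estimate [H, Theorem 8.3.1] for the Laplacian. Its hypothesis at a point $y$ is
$$\nabla\varphi(y)\ne0,\ \text{ and }D^2\varphi(y)\text{ has positive trace on every 2-plane containing }\nabla\varphi(y).\tag{H}$$
Its conclusion, for a small neighbourhood $W$ of $y$, all $z\in H_0^2(W)$ and large $\tau$, is
$$\sum_{j=0}^2\tau^{3/2-j}\|e^{\tau\varphi}D^jz\|_{L^2}\le C\|e^{\tau\varphi}\Delta z\|_{L^2}.\tag{4.2}$$

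**Lemma 4.2.** Suppose that near $y$ we have $A=\lambda I$ with $\lambda$ piecewise $C^2$, and $Lh_n=0$. If (H) holds, then $\Phi_h+\varphi$ has no peak at $y$.

*Proof.* Suppose it has one. Subtracting $|x-y|^4$ from $\varphi$ makes the peak strict.

If $y$ lies on an interface, let $t$ be the signed distance to it. If $\partial_t\varphi(y)=0$, replace $\varphi$ by $\varphi+\varepsilon t$ and maximize over a small closed ball. Condition (H) persists. The function is unchanged on the interface, so the new peak is either off the interface or at $y$, where now $\partial_t\varphi\ne0$. After making the peak strict again and orienting $t$, we may therefore assume that $y$ is off the interfaces or that $\partial_t\varphi(y)>0$. Normalize so that $\Phi_h(y)+\varphi(y)=0$.

Consider the interface case, and write $h=h_n$, $\tau=\tau_n$. By transmission regularity, $h$ is $H^2$ up to the interface on each side, with the usual local estimates. On each side $|\Delta h|\le C(|h|+|\nabla h|)$.

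Let $x\mapsto x^*$ be the reflection $t\mapsto-t$ in normal coordinates. Let $\lambda_\pm$ be the traces of $\lambda$ from $\pm t>0$, and extend $\kappa=2\lambda_-/(\lambda_++\lambda_-)$ constantly along normals. Define
$$\tilde h(x)=\begin{cases}h(x),&t>0,\\ \kappa h(x)+(1-\kappa)h(x^*),&t<0.\end{cases}$$
Since $\kappa\lambda_+/\lambda_--(1-\kappa)=1$, neither $\tilde h$ nor $\partial_t\tilde h$ jumps. So $\tilde h\in H^2$.

Put $J=|\tilde h|+|\nabla\tilde h|$. As $\kappa$ is bounded below, $(|h|+|\nabla h|)(x)\le C(J(x)+J(x^*))$ for $t<0$. In normal coordinates, the principal coefficients of $\Delta$ and of its reflection differ by $O(|t|)$. Therefore
$$|\Delta\tilde h(x)|\le CJ(x)+C\,\mathbf 1_{t<0}\big(J(x^*)+|t|\,|D^2\tilde h(x^*)|\big).$$
For $t<0$ we have $\varphi(x)\le\varphi(x^*)-c|t|$, and hence
$$(1+\tau|t|)\,e^{\tau\varphi(x)}\le Ce^{\tau\varphi(x^*)}.\tag{4.3}$$
Take small reflection-symmetric neighbourhoods $W'\Subset W$ of $y$. The last two inequalities give
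$$\|e^{\tau\varphi}\Delta\tilde h\|_{L^2(W')}\le C\|e^{\tau\varphi}J\|_{L^2(W')}+C\tau^{-1}\|e^{\tau\varphi}D^2\tilde h\|_{L^2(W')}.$$
Apply (4.2) to $\chi\tilde h$, where $\chi\in C_c^\infty(W)$ equals 1 on $W'$. The two terms on the right above are absorbed for large $\tau$. Using (4.3) to return to $h$, we obtain
$$\|e^{\tau\varphi}(|h|+|\nabla h|)\|_{L^2(W')}\le C\sum_{j=0}^2\|e^{\tau\varphi}D^jh\|_{L^2(W\setminus W')},$$
with derivatives taken on each side. Off the interfaces, the same argument applies with $\tilde h=h$.

Since $\Phi_h+\varphi<0$ on $\overline W\setminus W'$, the local $H^2$ estimates and the covering argument of (4.1) bound the right side by $e^{-c\tau}$. Thus $\Phi_h(y)+\varphi(y)<0$, a contradiction. ∎

For measurable coefficients, we replace the Carleman estimate by a theorem of Astala and Päivärinta [AP, §7, Lemma 7.1 and Theorem 7.2].

> Let $\nu$ be real, measurable and supported in the unit disc, with $\|\nu\|_\infty<1$. For $|\alpha|=1$ and $\tau>0$, the equation $\bar\partial\Xi=\alpha\nu\,\overline{\partial\Xi}$ has a unique solution $\Xi_\alpha\in W^{1,p}_{\rm loc}(\mathbb C)$, with $p>2$ close to 2, such that $\Xi_\alpha=e^{\tau z}(1+O(1/z))$ at infinity. Moreover $\Xi_\alpha=\exp(\tau(z+o(1)))$ as $\tau\to\infty$, uniformly in $z$ and $\alpha$.

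**Lemma 4.3.** Let $d=2$, and let $\lambda$ be scalar, measurable and bounded between positive constants. Suppose that $\operatorname{div}(\lambda\nabla h_n)=0$ near $y$ and $\Delta\varphi(y)>0$. Then $\Phi_h+\varphi$ has no peak at $y$.

*Proof.* Suppose it has one.

*Step 1: a linear weight.* By Lemma 4.1 we may assume $\nabla\varphi(y)\ne0$. Subtract $\frac14\Delta\varphi(y)|x-y|^2$ from the second-order Taylor polynomial of $\varphi$ at $y$. This gives a harmonic polynomial $\varphi_0$ such that $\Phi_h+\varphi_0$ has a strict peak at $y$. Take a conformal coordinate $z=x_1+ix_2$ centred at $y$, with $x_1=\varphi_0(y)-\varphi_0$. The equation keeps its form. After multiplying each $h_n$ by a constant, we have, for some small $r$ and some $c>0$,
$$\Phi_h(0)=0,\qquad\Phi_h<x_1-c\quad\text{on }|z|=r.$$
We show that the second property forces $\Phi_h(0)\le-c$. For this we may treat real and imaginary parts separately, so let $h_n$ be real.

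*Step 2: the conjugate function.* Define $\hat h_n$ by $\nabla\hat h_n=\lambda(-\partial_2h_n,\partial_1h_n)$ and $\hat h_n(-r)=0$. Then $G_n=h_n+i\hat h_n$ solves
$$\bar\partial G=\nu\,\overline{\partial G},\qquad\nu=\frac{1-\lambda}{1+\lambda}.\tag{4.4}$$
Since $\operatorname{div}(\lambda^{-1}\nabla\hat h_n)=0$, the oscillation of $\hat h_n$ on a disc is at most $C\|\nabla h_n\|_{L^2}$ on the doubled disc. So we can cover the circle by finitely many discs $D$ on which, for large $n$,
$$\sup_D|h_n|+\operatorname{osc}_D\hat h_n\le\exp\big(\tau_n(\inf_Dx_1-c)\big).$$
The coordinate $x_1$ increases along both semicircles starting at $-r$. Summing oscillations along them gives
$$|G_n|\le Ce^{\tau_n(x_1-c)}\quad\text{on }|z|=r.\tag{4.5}$$

*Step 3: a maximum principle.* Set $\nu=0$ outside a slightly larger disc, and take $\tau=\tau_n$. For $\xi\in\mathbb C\setminus\{0\}$, the function $Y_\xi=\xi\,\Xi_{\bar\xi/\xi}$ is the unique solution of (4.4) of the form $e^{\tau z}(\xi+O(1/z))$. By uniqueness, $Y_\xi=(\operatorname{Re}\xi)Y_1+(\operatorname{Im}\xi)Y_i$. Also $Y_\xi$ has no zeros, and $|Y_\xi|=|\xi|e^{\tau x_1+o(\tau)}$ uniformly. In particular, for each $z_0$ the real-linear map $\xi\mapsto Y_\xi(z_0)$ is injective, hence onto.

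Given $|z_0|<r$ with $G_n(z_0)\ne0$, choose $\xi$ with $Y_\xi(z_0)=G_n(z_0)$. The function $Y_\xi-G_n$ solves (4.4), so it is quasiregular, and it vanishes at $z_0$. If $|G_n|<|Y_\xi|$ on the whole circle, its winding number there would be that of $Y_\xi$, namely zero. This contradicts the argument principle, which holds by Stoilow factorization [AIM]. So $|G_n|\ge|Y_\xi|$ somewhere on the circle, and (4.5) gives $|\xi|\le e^{-c\tau+o(\tau)}$.

Thus $|G_n|\le e^{\tau_n(x_1-c+o(1))}$ uniformly in the disc. Hence $\Phi_h(0)\le-c$, a contradiction. ∎

**Proposition 4.4 (comparison).** Let $O\Subset\Omega\setminus\{0\}$ be open and let $\psi\in C(\overline O)$. Assume one of the following.

1. $d=2$ and $\operatorname{div}(M\nabla\psi)=0$ in $O$.
2. $A$ is scalar and piecewise $C^2$, and $\psi=c_0+c_1\log|x|$ with $c_1\ne0$.
3. $A=I$ in $O$, and $\psi=c_0-c_1\log|x|-c_2\log|x-x_0|$ with $c_1,c_2\ge0$ and $x_0\notin\overline O$.

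Let $Lz_n=g_n$ in $O$, with $\Phi_z$ bounded above. If $\Psi_g\le\psi$ in $O$ and $\limsup_{x\to\partial O}(\Phi_z-\psi)\le0$, then $\Phi_z\le\psi$ in $O$.

*Proof.* In case 1, let $\zeta$ be a quasiconformal homeomorphism of the plane with $\zeta_*M=I$ (isothermal coordinates, see [AIM]). In the three cases put, respectively,
$$\varphi=-\psi+\varepsilon|\zeta|^2,\qquad\varphi=-\psi+\varepsilon(\log|x|)^2,\qquad\varphi=-\psi+\varepsilon|x|^2.$$
Suppose the conclusion fails. For small $\varepsilon>0$, the function $\Phi_z+\varphi$ then has a peak at a point $y\in O$ with $\Phi_z(y)>\psi(y)\ge\Psi_g(y)$.

Choose $c$ with $\Psi_g(y)<c<\Phi_z(y)$. On a small ball $B$ about $y$, the operator $-L$ is coercive. So there are $z_n'\in H^1_0(B)$ with $Lz_n'=g_n$ and $\|z_n'\|_B\le Ce^{c\tau_n}$. The functions $h_n=z_n-z_n'$ satisfy $Lh_n=0$, $\Phi_h(y)=\Phi_z(y)$ and $\Phi_h\le\max(\Phi_z,c)$. Hence $\Phi_h+\varphi$ also has a peak at $y$.

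*Case 1.* On a small enough disc, the solution of $Lp=0$ with boundary value 1 satisfies $1/2\le p\le2$. Then $\operatorname{div}(p^2A\nabla(h_n/p))=0$. In the coordinate $\zeta$, this equation has the scalar coefficient $(p^2\sqrt{\det A})\circ\zeta^{-1}$. In that coordinate $\psi$ is harmonic, so $\Delta\varphi>0$. The sup-norm description of $\Phi_h$ is invariant under these operations. This contradicts Lemma 4.3.

*Case 2.* For small $\varepsilon$, $\nabla\varphi$ is radial and nonzero. The trace in (H) equals $\varphi_{rr}+\varphi_r/r=2\varepsilon/r^2>0$. This contradicts Lemma 4.2.

*Case 3.* The Hessian of $\log|x|$ has eigenvalues $|x|^{-2}(-1,1,\dots,1)$, so its trace on every 2-plane is nonnegative. Thus $\varphi$ is 2-convex. This contradicts Lemmas 4.1 and 4.2. ∎

## 5. Rough objects

**Lemma 5.1.** Suppose that $d=2$, or that $a$ is scalar and piecewise $C^2$. If $D\subset\overline S$ is compact and $0<\theta<1-\max_D\omega$, then $\|w\|_D\le C\delta^\theta N$.

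*Proof.* Otherwise $\|w\|_D/(\delta^\theta N)\to\infty$ along a sequence $(\delta_n,f_n)$, and necessarily $\delta_n\to0$. Put $z_n=w/N$ and $g_n=Lz_n$ on $O=B_{r_3}\setminus\overline B_{r_1}$.

Extend $\omega$ to $O$ by $\omega\circ F=-\omega$. For isotropic objects it is still $T^{-1}\log(|x|/r_2)$. For $d=2$ it solves $\operatorname{div}(M\nabla\omega)=0$ in $O$, because $F_*M=M$ there.

For $|x|<r_2$ we have $\Phi_z=\Psi_g=-\infty$. Everywhere in $O$ we have $\Phi_z\le0$ and, by (2.2), $\Psi_g\le-1$. Proposition 4.4 with $\psi=\omega-1$ gives $\Phi_z\le\omega-1<-\theta$ on $D$. By (4.1), this is a contradiction. ∎

**Theorems 1(b) and 2(a)** follow from Lemma 5.1, with $D=K$ and $\theta=(1+\beta)/2$, and Lemma 2.1.

## 6. Optimality

Fix $f$ such that $u$ is not constant in $B_{r_3}$. For example, take $u$ to be a nonconstant entire solution multiplied by a cutoff.

A *weak inclusion* in a ball $B\Subset S$ is a pair $((1+tj)I,1)$, where $0\le j\in C_c^\infty(B)$, $j\not\equiv0$, and $t>0$ is small. Put
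$$q^\sharp(z,\phi)=t\int j\nabla z\cdot\nabla\bar\phi,\qquad b^\sharp=b_0+q^\sharp.$$
For small $t$, the form $b^\sharp$ is invertible on $H_0^1(\Omega)$. Let $u^\sharp$ solve $b^\sharp(u^\sharp,\phi)=-\int f\bar\phi$. This is the field of the inclusion with no device present. We have
$$\int\bar f(u^\sharp-u)=q^\sharp(u^\sharp,u)=t\int j|\nabla u|^2+O(t^2).$$
The last integral is positive because $u$ is analytic in $B_{r_3}$. So for small $t$,
$$u^\sharp\not\equiv u\quad\text{in }\Omega\setminus B_{r_3}.\tag{6.1}$$

**Proposition 6.1.** Start with the trivial object $(I,1)$ or, if $d=2$, with any object whose support $K_0$ lies in $\{\omega<1/2\}$. Let $x_0\in S$ satisfy $\omega(x_0)>1/2$. If $\varepsilon$ is small and a weak inclusion is inserted in $B(x_0,\varepsilon)$, then for the resulting object
$$u_\delta\to u^\sharp\quad\text{in }H^1(\Omega\setminus B_{r_3}).$$

*Proof.* The inclusion is isotropic, so it does not change $\omega$. Extend $\omega$ slightly beyond $\Gamma_3$, to $|x|\le r_4$ with $\overline B_{r_4}\subset\Omega$, by its formula or by Schwarz reflection. Choose $r>0$ with $\overline B(x_0,2r)\subset S\cap\{\omega>1/2\}$, and let $R=\{r\le|x-x_0|\le2r\}$.

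Let $\zeta$ be the identity if $K_0=\emptyset$, and the isothermal coordinate otherwise. Put
$$\psi=\frac12-\omega+c\log\frac{C_0}{|\zeta(x)-\zeta(x_0)|}.$$
Choose $C_0$ so that the logarithm is nonnegative on $B_{r_4}$. Then choose $c>0$ so small that $\psi<0$ on $R$. Finally take $\varepsilon<r$ so small that $\psi\ge1/2$ on $\partial B(x_0,\varepsilon)$. On
$$O=\{r_2<|x|<r_4\}\setminus\overline B(x_0,\varepsilon),$$
the function $\psi$ is of type 1 or 3 in Proposition 4.4.

Let $\chi\in C_c^\infty(B(x_0,2r))$ be real and equal to 1 on $B(x_0,r)$. Put $\tilde U=U+\chi v$ and write $q=q'+q^\sharp$, with $q'$ supported on $K_0$. Adding (2.1), tested with $\phi$, to (2.3), tested with $\chi\phi$, gives
$$b^\sharp(\tilde U-u^\sharp,\phi)=-q'(w,\phi)-i\delta e(u^1,(1-\chi)\phi)+\int_R(v\nabla\bar\phi-\bar\phi\nabla v)\cdot\nabla\chi.$$
So $X=1+\|\tilde U-u^\sharp\|_\Omega$ satisfies
$$X-1\le C(\|w\|_{K_0}+\delta N+\|v\|_R).\tag{6.2}$$
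Since $\tilde U=u_\delta$ outside $B_{r_3}$, estimate (2.4) gives $N\le C\delta^{-1/2}X$. Thus $\delta N\le C\delta^{1/2}X$. Lemma 5.1, with some $\theta>1/2$, gives $\|w\|_{K_0}=o(X)$.

To estimate $v$, take any sequence $\delta_n\to0$, and put $z_n=v/X$ and $g_n=Lz_n$ in $O$. Then $\Phi_z\le1/2$ everywhere, and $\Phi_z=\Psi_g=-\infty$ for $|x|>r_3$. So the boundary hypothesis of Proposition 4.4 holds.

Since $U=\tilde U$ near $K_0$, we have $\|U-w\|_{K_0}\le CX$. By (2.3), $\Psi_g\le0$ on $K_0\cap O$ and $\Psi_g\le-1/2$ elsewhere. As $\omega<1/2$ on $K_0$ and $\omega\le1$ on $\overline S$, it follows that $\Psi_g\le1/2-\omega\le\psi$ in $O$.

Proposition 4.4 gives $\Phi_z\le\psi<0$ on $R$. Hence $\|v\|_R=o(X)$, and (6.2) gives $X\to1$. ∎

**Proof of Theorem 1(c).** For $\rho>r_*$, apply Proposition 6.1 to the trivial object, with $r_*<|x_0|<\min(\rho,r_3)$, and use (6.1).

Now let $\rho\le r_*$ and $\beta>\beta(\rho)$. We may assume $\beta<1$. Put $\nu=(1-\beta)/2$, so that $0<\nu<T^{-1}\log(\rho/r_2)$. Take as object a weak inclusion in a ball $B\Subset B_\rho\cap\{\omega>\nu\}$, and suppose that $E\le C\delta^\beta$. By (2.4), (3.1) and (2.5),
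$$N\le C\delta^{-\nu},\qquad\|U-u\|_\Omega+\|w\|_B\le C\delta^{1/2-\nu}.$$
Let $\delta_n=2^{-n}$, let $v_n$ be the corresponding $v$, and put $z_n=v_n-v_{n+1}$ and $g_n=Lz_n$. Work on $O=\{r_2<|x|<r_4\}$, with $r_4$ slightly larger than $r_3$.

The term $q(u,\phi)$ cancels in the difference of the two equations (2.3). So $\Psi_g\le\nu-1/2$ on $\overline B$, where $\omega<1/2$, and $\Psi_g\le\nu-1$ elsewhere. Also $\Phi_z\le\nu$, and $\Phi_z=\Psi_g=-\infty$ for $|x|>r_3$. Proposition 4.4 gives $\Phi_z\le\nu-\omega$.

By (4.1), the series $\sum z_n$ converges in $H^1_{\rm loc}(O')$, where $O'=O\cap\{\omega>\nu\}$. So $v_n\to v_\infty$ there, and (2.3) gives
$$b^\sharp(v_\infty,\phi)+q^\sharp(u,\phi)=0,\qquad\phi\in C_c^\infty(O').$$
The limit $v_\infty$ vanishes for $|x|>r_3$ and solves the Helmholtz equation on the connected set $O'\setminus\overline B$. It is therefore supported in $\overline B$. Extending it by zero, we find $u^\sharp=u+v_\infty$, which contradicts (6.1). ∎

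## 7. Proof of Theorem 2(b)

Let $\gamma_\omega$ be the supremum defined through $\omega_a$. If the condition defining it holds for one $\gamma$, it holds for all smaller ones.

For fixed $\Lambda$, almost everywhere convergence of $a$ implies uniform convergence of $\omega_a$. Indeed, the energy estimate gives convergence in $H^1$, and the De Giorgi–Nash estimates give equicontinuity on $\overline S$. In particular, $\gamma_\omega\to\sqrt{r_3/r_2}$ as $\Lambda\downarrow1$.

Use the conformal coordinates $(t,\vartheta)=(\log(|x|/r_2),\arg x)$, and put $\ell=\log\gamma$.

*Upper bound.* On $\{t<\ell\}$, take $a=\Lambda^{-1}e_r\otimes e_r+\Lambda e_\vartheta\otimes e_\vartheta$. At $t=\ell$ we get $\omega_a=\Lambda\ell/(\Lambda\ell+T-\ell)$. This equals $1/2$ when $\ell=T/(1+\Lambda)$. So $\log\gamma_\omega\le T/(1+\Lambda)$.

*Lower bound.* Let $a=I$ for $t>\ell$, where $\ell<R_0:=\min(\pi,T)$. The eigenvalues of $M$ lie in $[\Lambda^{-1},\Lambda]$. Comparison with $(t-\ell)_+/(T-\ell)$ gives
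$$\int_S M\nabla\omega\cdot\nabla\omega\le\frac{2\pi}{T-\ell}.$$
Let $x=(t_0,\vartheta_0)$ with $0<t_0\le\ell$. For $\ell<s<R_0$, let $C_s$ be the half-circle in $\{t>0\}$ with centre $(0,\vartheta_0)$ and radius $s$. The function $\omega$ vanishes at its endpoints, and $\max_{C_s}\omega\ge\omega(x)$ by the maximum principle. The part of $C_s$ in $\{t<\ell\}$ has length at most $\pi\ell$. So Cauchy–Schwarz gives, for almost every $s$,
$$4\omega(x)^2\le\pi(s+\Lambda\ell)\int_{C_s}M\nabla\omega\cdot\nabla\omega.$$
Dividing by $\pi(s+\Lambda\ell)$ and integrating in $s$,
$$\frac4\pi\,\omega(x)^2\log\frac{R_0+\Lambda\ell}{(1+\Lambda)\ell}\le\frac{2\pi}{T-\ell}.$$
Thus $\omega(x)<1/2$ if $\Lambda\ell\le c(T)$, for a small $c(T)>0$.

*The equality $\gamma_*=\gamma_\omega$.* Theorem 2(a) gives $\gamma_*\ge\gamma_\omega$. Given $\gamma>\gamma_\omega$, we construct an uncloaked object in $B_{\gamma r_2}$. By Theorem 1(c), we may assume $\gamma\le\sqrt{r_3/r_2}$.

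Choose $\gamma'\in(\gamma_\omega,\gamma)$ and put $D=\overline S\cap\overline B_{\gamma'r_2}$. There is a matrix $a$, with ellipticity constant $\Lambda$ and equal to $I$ outside $D$, such that $\max_D\omega_a\ge1/2$. Let $a_s=(1-s)I+sa$. Since $\max_D\omega_{a_0}<1/2$, there is a first $s_0>0$ with $\max_D\omega_{a_{s_0}}=1/2$. The strong maximum principle gives $x_0\in S\cap B_{\gamma r_2}$ with $\omega_{a_{s_0}}(x_0)>1/2$. For $s$ slightly below $s_0$,
$$\max_D\omega_{a_s}<\tfrac12<\omega_{a_s}(x_0).$$
These inequalities persist for a smooth approximation of $a_s$ that has the same ellipticity constant and equals $I$ outside $D$. Take $\sigma=1$ and insert a weak inclusion near $x_0$. By Proposition 6.1 and (6.1), the resulting smooth object is not cloaked. ∎

## 8. Proof of Theorem 3

Sign conditions resembling (1.2) appear in [N3], where they are imposed at the sign-changing interface and give well-posedness at zero loss. Here the condition is imposed at the edge of the object, and we use it to control $w$ on the object without bounding $N$.

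Let $\mathcal C=\{\rho_0<|x|<\rho\}$, and put $\Pi=\pm(a-I)$ on $\mathcal C$. Fix $\rho_1\in(\rho_0,\rho)$ and define
$$\langle z,z'\rangle_\Pi=\int_{\mathcal C}\Pi\nabla z\cdot\nabla\overline{z'},\qquad X^2=\|w\|_{B_{\rho_1}}^2+\langle w,w\rangle_\Pi.$$
Then $\|w\|_{B_r}\le C_rX$ for every $r<\rho$. Integration along rays and Cauchy–Schwarz give
$$\int_{\mathbb S^{d-1}}|w(r\xi)|^2d\xi\le CX^2\Big(1+\int_{\rho_0}^r\frac{dt}{\mu(t)}\Big),\qquad\rho_0<r<\rho.\tag{8.1}$$
By (1.2), $\int_{\mathcal C}\eta|w|^2\le CX^2$. Therefore $|q(w,\phi)|\le CX\|\phi\|_\Omega$, and (2.1) gives $\|U-u\|_\Omega\le C(X+\delta N)$. Combining this with (2.4),
$$\|U-u\|_\Omega+\delta N^2\le C(X+\delta).\tag{8.2}$$
It suffices to show that $X\to0$, uniformly in $f$.

Suppose instead that $X\ge c>0$ along a sequence $(\delta_n,f_n)$ with $\delta_n\to0$. Put $W=w/X$ and $Y=(U-u)/X$. By (8.2), $Y$ is bounded in $H^1_0(\Omega)$ and $\delta N/X\to0$.

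*Step 1: $W$ concentrates at the edge.* By (2.2), $LW\to0$ in $H^{-1}(B_{r_3})$. The sequence $W$ is bounded in $H^1_{\rm loc}(B_\rho)$ and vanishes on $B_{r_2}$. By unique continuation, its only weak limit is zero. Rellich's theorem and Caccioppoli's inequality give $W\to0$ in $H^1_{\rm loc}(B_\rho)$. By (8.1) and dominated convergence in $r$, and by the definition of $X$,
$$\int_{\mathcal C}\eta|W|^2\to0,\qquad\langle W,W\rangle_\Pi\to1.\tag{8.3}$$

*Step 2: the source and the loss are negligible.* For fixed $\phi$, the contribution of $\{r<|x|<\rho\}$ to $q(W,\phi)$ is at most $C\|\phi\|_{B_\rho\setminus B_r}$. Hence $q(W,\phi)\to0$, uniformly for $\phi$ in compact subsets of $H_0^1(\Omega)$. The background solutions $u$ with $\|f\|_{L^2}=1$ lie in such a subset, so $q(u,W)\to0$. By (2.1), $Y\rightharpoonup0$ in $H_0^1(\Omega)$, so $Y\to0$ in $L^2$. Then (2.4) gives $\delta N^2/X^2\to0$.

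*Step 3: the sign condition.* Test (2.2) with $v$ and (2.3) with $w$. Since $b$ is Hermitian, we get $|q(U-w,w)|\le C\delta N^2$. Dividing by $X^2$ and using Step 2 gives $q(Y-W,W)\to0$.

By Step 1, $q(Z,W)=\pm\langle Z,W\rangle_\Pi+o(1)$ for both $Z=Y$ and $Z=W$. With (8.3), this gives
$$\langle Y,W\rangle_\Pi\to1.$$
Testing (2.1) with $Y$ gives $b_0(Y,Y)+q(W,Y)\to0$, that is,
$$\|\nabla Y\|_{L^2(\Omega)}^2\to\mp1.$$
For the upper sign this is impossible. For the lower sign, $\Pi=I-a\le(1-\Lambda^{-1})I$, so
$$1=\lim|\langle Y,W\rangle_\Pi|^2\le(1-\Lambda^{-1})\lim\|\nabla Y\|_{L^2}^2\langle W,W\rangle_\Pi=1-\Lambda^{-1}.$$
This is also impossible. Hence $X\to0$, and (8.2) gives $\mathcal E(\delta)\to0$. ∎
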